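\documentclass[12pt,a4paper,british]{amsart}
\usepackage{babel}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\ra}{\longrightarrow}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Arcs and embeddings of mapping class groups]{Arcs and embeddings of the mapping class groups of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a closed non-orientable surface, and let $S$ be its orientable double covering. Gon\c{c}alves, Guaschi and Maldonado proved that for all $k\geq 1$, the mapping class group $MCG(N;k)$ embeds in $MCG(S;2k)$. We give a short proof that treats all genera and all $k\geq 1$ at once. An isotopy of $S$ need not project to $N$, but its restriction to a lifted arc always does. An element of the kernel thus fixes every arc of $N$ up to homotopy, and so is trivial by the Alexander method.
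\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a closed, connected surface, and let $X\subset M$ be a set of $k\geq 0$ points. We write $\Top(M;X)$ for the group of homeomorphisms of $M$ that send $X$ to itself, with the compact-open topology. When $M$ is orientable, $\Top^{+}(M;X)$ is its orientation-preserving subgroup. The \emph{mapping class group} $MCG(M;k)$ is $\pi_{0}\Top^{+}(M;X)$ in the orientable case, and $\pi_{0}\Top(M;X)$ otherwise. We drop $X$ and $k$ from the notation when $k=0$. For $k\geq 1$, the \emph{braid group} $B_{k}(M)$ is the fundamental group of the space $D_{k}(M)$ of $k$-point subsets of $M$.

Now let $N$ be the connected sum of $g\geq 1$ projective planes, let $\pi\colon S\ra N$ be its orientable double covering, let $X\subset N$ have $k$ points, and set $\til{X}=\pi^{-1}(X)$. Taking orientation-preserving lifts defines homomorphisms $\phi_{k}\colon MCG(N;k)\ra MCG(S;2k)$ and $\phi\colon MCG(N)\ra MCG(S)$, and taking preimages defines a map $\varphi_{k}\colon D_{k}(N)\ra D_{2k}(S)$. Birman and Chillingworth showed that $\phi$ is injective if $g\geq 3$~\cite{BC}, and Gon\c{c}alves and Guaschi showed that $\varphi_{k}$ induces an injection $\varphi_{k\#}$ of braid groups~\cite{GG}. Our purpose is to give a simpler proof of the following result of Gon\c{c}alves, Guaschi and Maldonado.

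\begin{theorem}[{\cite[Theorem~1.1]{GGM}}]\label{th:main}
For all $g,k\geq 1$, the homomorphism $\phi_{k}\colon MCG(N;k)\ra MCG(S;2k)$ is injective. If $g\geq 3$, it fits into a commutative diagram with exact rows and injective vertical arrows:
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
1\arrow{r} & B_{k}(N)\arrow{r}\arrow[hook]{d}{\varphi_{k\#}} & MCG(N;k)\arrow{r}{\tau_{k}}\arrow[hook]{d}{\phi_{k}} & MCG(N)\arrow{r}\arrow[hook]{d}{\phi} & 1\\
1\arrow{r} & B_{2k}(S)\arrow{r} & MCG(S;2k)\arrow{r}{\til{\tau}_{k}} & MCG(S)\arrow{r} & 1,
\end{tikzcd}
\end{equation}
in which $\tau_{k}$ and $\til{\tau}_{k}$ forget the marked points.
\end{theorem}

The proof in~\cite{GGM} starts from the embeddings of~\cite{BC,GG}, and deals separately with $g=1$, $g=2$ and $g\geq 3$. The Klein bottle takes up most of the work. It requires an induction on $k$, the fundamental groups of several spaces of homeomorphisms, and a calculation in a presentation of the $2$-string braid group of the torus.

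Birman--Hilden theory~\cite{BH} offers other approaches. Its shortest argument, given in~\cite{ALS} and~\cite[Section~9]{MW}, may be adapted to $N\setminus X$. One arranges for an element of the kernel to act trivially on a finite-index subgroup of the fundamental group, passes to the whole group by uniqueness of roots, obtains a homotopy to the identity by asphericity, and then invokes the theorem that homotopic homeomorphisms are isotopic. Recently, Colin, Hidalgo, Jim\'enez Rolland, Morales and Quispe proved a very general Birman--Hilden theorem by means of Klein surfaces and the Alexander method for closed curves. Applied to $N\setminus X$, it gives the injectivity of $\phi_{k}$ when $g+k\geq 3$~\cite[Corollary~5]{CHJMQ}.

Our proof that $\phi_{k}$ is injective uses only path lifting and the most basic form of the Alexander method, for arcs that cut the surface into a disc. It involves no braid groups, no uniqueness of roots and no geometric structure. The idea is simply to compose an isotopy of $S$ with $\pi$. As Margalit and Winarski explain~\cite[Section~8]{MW}, this is in general a fallacy, for two reasons: the result is not a homotopy of self-maps of the base, and it may run through the marked points. The first objection disappears if we project one arc at a time, because an arc lifts. The second disappears because here the whole of $\pi^{-1}(X)$ is marked. The closest precedent that we know of is the work of Ghaswala and McLeay~\cite[Section~3]{GM}, who lift and project automorphisms of fundamental groupoids based at entire fibres in order to study coverings of orientable surfaces with boundary.

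The paper has two further sections and an Appendix. In Section~\ref{sec:covering}, we describe the lifting of homeomorphisms and the projection of isotopies along paths. In Section~\ref{sec:embeddings}, we prove Theorem~\ref{th:main} without appealing to any earlier embedding theorem. As in~\cite{CHJMQ}, the embedding of the braid groups becomes a consequence of that of the mapping class groups. The Appendix contains a proof of the classical form of the Alexander method that we use.

\section{Paths and the orientable double covering}\label{sec:covering}

We regard $S$ as the set of pairs $(x,o)$, where $x\in N$ and $o$ is a local orientation of $N$ at $x$. Then $\pi(x,o)=x$, the non-trivial deck transformation is $J(x,o)=(x,-o)$, and $S$ is oriented at $(x,o)$ by the pull-back of $o$. The orientation-preserving lift of $f\in \Top(N)$ is given by:
\begin{equation}\label{eq:lift}
\til{f}(x,o)=(f(x),f_{\ast}o).
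\end{equation}
The map $f\longmapsto \til{f}$ is a continuous homomorphism, and:
\begin{equation}\label{eq:props}
\pi\circ\til{f}=f\circ\pi,\qquad J\circ\til{f}=\til{f}\circ J,\qquad \til{f}(\til{X})=\pi^{-1}(f(X)).
\end{equation}
By definition, $\phi_{k}$ and $\phi$ send the mapping class $[f]$ to $[\til{f}]$.

\begin{lemma}\label{lem:project}
Let $k\geq 0$, let $f\in \Top(N;X)$, and suppose that $(H_{t})_{t\in [0,1]}$ is a path in $\Top^{+}(S;\til{X})$ from $\Id_{S}$ to $\til{f}$. Let $\gamma$ be a path in $N$, and let $\til{\gamma}$ be a lift of $\gamma$. Then:
\begin{equation*}
\gamma_{t}=\pi\circ H_{t}\circ\til{\gamma}
\end{equation*}
is a homotopy from $\gamma$ to $f\circ\gamma$, and $\gamma_{t}^{-1}(X)=\gamma^{-1}(X)$ for all $t$.
\end{lemma}

\begin{proof}
We have $\gamma_{0}=\gamma$ and $\gamma_{1}=\pi\circ\til{f}\circ\til{\gamma}=f\circ\gamma$. Since $H_{t}^{-1}(\til{X})=\til{X}$, the set $\gamma_{t}^{-1}(X)=\til{\gamma}^{-1}(\til{X})$ is independent of $t$.
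\end{proof}

\section{Embeddings of mapping class groups via arcs}\label{sec:embeddings}

Let $k\geq 1$. An \emph{arc} is a path $\gamma\colon [0,1]\ra N$, not necessarily injective, such that $\gamma^{-1}(X)=\{0,1\}$. The following statement, which makes no reference to $S$, is an instance of the Alexander method (see~\cite{E} and~\cite[Section~2.3]{FM}). Since the textbook treatment assumes orientability, we give a proof in the Appendix.

\begin{proposition}\label{prop:alexander}
Let $k\geq 1$. Suppose that $f\in \Top(N;X)$ fixes each point of $X$ and the local orientations there, and that every arc $\gamma$ is homotopic through arcs to $f\circ\gamma$. Then $[f]=1$ in $MCG(N;k)$.
\end{proposition}

\begin{proof}[Proof of the first part of Theorem~\ref{th:main}]
Suppose that $\phi_{k}([f])=1$, and let $(H_{t})$ be a path in $\Top^{+}(S;\til{X})$ from $\Id_{S}$ to $\til{f}$. As $\til{X}$ is finite, every $H_{t}$ fixes it pointwise. So by~(\ref{eq:lift}), $f$ fixes each point of $X$ and the local orientations there. By Lemma~\ref{lem:project}, every arc $\gamma$ is homotopic through arcs to $f\circ\gamma$. Hence $[f]=1$ by Proposition~\ref{prop:alexander}.
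\end{proof}

For the diagram~(\ref{eq:diagram}), we use three standard facts about a closed, connected surface $M$ of negative Euler characteristic.
\begin{enumerate}[(a)]
\item\label{it:fibration} The map $\Top(M)\ra D_{k}(M)$, $f\longmapsto f(X)$, is a locally-trivial fibration with fibre $\Top(M;X)$, and similarly for $\Top^{+}$ if $M$ is orientable~\cite{Bi}.
\item\label{it:hamstrom} The identity component of $\Top(M)$ is simply connected~\cite{H}.
\item\label{it:epstein} A homeomorphism of $M$ that induces the trivial outer automorphism of $\pi_{1}(M)$ is isotopic to the identity (\cite{E}, see also~\cite[Theorem~2]{BCL}).
\end{enumerate}

\begin{proof}[Proof of the second part of Theorem~\ref{th:main}]
Let $g\geq 3$, so that these facts apply to $N$ and $S$. By the last equality of~(\ref{eq:props}), the maps $f\longmapsto\til{f}$ and $\varphi_{k}$ form a map between the fibrations of~(\ref{it:fibration}). The configuration spaces are connected, so by~(\ref{it:hamstrom}), the homotopy exact sequences yield the commutative diagram~(\ref{eq:diagram}) with exact rows. In this diagram, $\varphi_{k\#}$ is a restriction of $\phi_{k}$, and is therefore injective.

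The injectivity of $\phi$ is the result of~\cite{BC}. We recover it from Lemma~\ref{lem:project}, by a variant of the argument of~\cite{BH}. Let $f\in \Top(N)$, and suppose that $(H_{t})$ is a path in $\Top^{+}(S)$ from $\Id_{S}$ to $\til{f}$. By~(\ref{eq:props}), so is $(JH_{t}J)$, and by~(\ref{it:hamstrom}) the two are homotopic relative to their endpoints. Fix $y\in S$. Evaluating at $y$ and projecting, we see that the paths
\begin{equation*}
c(t)=\pi(H_{t}(y))\quad\text{and}\quad c'(t)=\pi(H_{t}(Jy))
\end{equation*}
are homotopic relative to their endpoints. Let $\gamma$ be a loop based at $\pi(y)$, and lift it starting from $y$. The homotopy of Lemma~\ref{lem:project} moves the initial point of $\gamma$ along $c$, and its terminal point along $c$ or $c'$. Thus $\gamma\simeq c\cdot (f\circ\gamma)\cdot c^{-1}$ for every such $\gamma$, and $[f]=1$ by~(\ref{it:epstein}).
\end{proof}

\begin{remark}
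For the Klein bottle, $c$ and $c'$ need not be homotopic, and $\phi$ is not injective~\cite[Remark~2.4]{GGM}. Once there is a marked point, both points above it stay fixed during the isotopy, and there are no paths to compare. This is why $g=2$ needs no special treatment when $k\geq 1$.
\end{remark}

\appendix
\section*{Appendix}

We prove Proposition~\ref{prop:alexander} by the usual removal of bigons. Let $n=g+k-1$, and write $N$ as the quotient of a $2n$-gon $P$ with boundary word:
\begin{equation*}
a_{1}a_{1}\cdots a_{g}a_{g}\,a_{g+1}a_{g+1}^{-1}\cdots a_{n}a_{n}^{-1}.
\end{equation*}
The image $\Gamma$ of $\partial P$ is a graph with $k$ vertices, which we may take to be the points of $X$. Its edges are arcs.

The surface $N\setminus X$ deformation retracts onto the dual graph of $\Gamma$. So its universal covering consists of copies of $P$ without their vertices, glued along their sides in the pattern of a tree. Let $U$ be the complex obtained by making the same gluings with the vertices included, and call these copies of $P$ \emph{tiles}. Since the pattern is a tree, each tile embeds in $U$, and each edge $e$ divides $U$ into two unions of tiles whose intersection is $e$. Given a tile $T$ and an edge $\widehat{a}$ of $U$, the side of $T$ \emph{facing} $\widehat{a}$ is the first edge met on the way from $T$ to $\widehat{a}$ in the tree (possibly $\widehat{a}$ itself). Then:
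\begin{enumerate}[(i)]
\item\label{it:facing} $T\cap\widehat{a}$ is contained in the side of $T$ facing $\widehat{a}$.
\item\label{it:determined} if $n\geq 2$, an edge of $U$ is determined by its endpoints.
\item\label{it:ends} if $a$ is an edge of $\Gamma$, each lift of $f\circ a$ to $U$ has the same initial and terminal vertices as some lift of $a$. In particular, these two vertices are distinct.
\end{enumerate}
Indeed, (\ref{it:facing}) holds because that side separates $T$ from $\widehat{a}$. If an edge $e\neq\widehat{a}$ has the same endpoints as $\widehat{a}$, then in one of the two tiles containing $e$, the side facing $\widehat{a}$ is not $e$. By~(\ref{it:facing}), this tile has two sides with the same endpoints, so $n=1$, which proves~(\ref{it:determined}). Finally, the vertices of $U$ correspond to the components of the preimages of small punctured discs about the points of $X$. When we lift a homotopy through arcs, each end remains in a single component by compactness, so~(\ref{it:ends}) follows from the hypothesis on $f$.

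\begin{proof}[Proof of Proposition~\ref{prop:alexander}]
The hypotheses depend only on $[f]$. We may thus take $f$ to be piecewise linear (see~\cite[Appendix]{E}), with $f(\Gamma)$ meeting $\Gamma\setminus X$ in finitely many transverse \emph{crossings}, and with as few crossings as possible. The crossings cut the edges of $f(\Gamma)$ into \emph{chords} of $P$ with disjoint interiors. By transversality and~(\ref{it:ends}), the two ends of a chord are distinct points of $\partial P$.

Let $a$ be an edge of $\Gamma$, and let $b$ and $\widehat{a}$ be lifts of $f\circ a$ and $a$ as in~(\ref{it:ends}). Among the tiles whose interior meets $b$, let $T$ be one that is farthest from $\widehat{a}$ in the tree, and let $e$ be its side facing $\widehat{a}$. By the choice of $T$, the path $b$ crosses no other side of $T$. By~(\ref{it:facing}), any endpoint of $b$ that lies in $T$ lies in $e$. Hence a chord of $b$ in $T$ has both of its ends on $e$. Identifying $T$ with $P$, this chord and a segment of $e$ bound a disc $D_{a}\subset P$.

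Suppose that $f\circ a$ contains a crossing. Then at least one end of the chord is a crossing, so the segment is not the whole of $e$. Every chord in $D_{a}$ has both ends on this segment, and an innermost one cuts off a disc whose interior misses $f(\Gamma)$. This disc embeds in $N$, and it contains no point of $X$, except possibly one of its two corners. Pushing the chord across it by an isotopy of $N$ that fixes $X$ removes one or two crossings, which contradicts minimality.

So there are no crossings, and $b$ is a single chord that joins the two ends of $e$. We may assume that $e$ is a lift of $a$ with the same direction as $b$. For if $n\geq 2$ then $e=\widehat{a}$ by~(\ref{it:determined}), while if $n=1$, the two sides of $T$ are lifts of $a$ with opposite directions, and we choose $e$ and $D_{a}$ accordingly. This holds for every edge $a$. Chords that come from different edges then have different pairs of endpoints, so none of them enters the interior of $D_{a}$, and the discs $D_{a}$ have disjoint interiors. Pushing each $f\circ a$ across $D_{a}$ onto $a$, keeping $X$ fixed, we may suppose that $f$ is the identity on $\Gamma$.

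Since $f$ preserves the local orientations at the points of $X$, it does not exchange the two sides of any edge. It therefore comes from a homeomorphism of $P$ that is the identity on $\partial P$. By Alexander's trick~\cite[Lemma~2.1]{FM}, such a homeomorphism of a disc is isotopic to the identity relative to the boundary. This isotopy descends to $N$ and fixes $X$, so $[f]=1$.
\end{proof}

\end{document}
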